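\documentclass[prl,onecolumn,superscriptaddress]{revtex4}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A ground-state quantum time crystal in the interacting gauge theory of bosons on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\"Ohberg and Wright have argued that bosons on a ring with a density-dependent gauge potential can rotate in their ground state. Syrwid, Kosior, and Sacha (SKS) found that the mean-field ground state is at rest, and the motion reported since then relies on a finite atom number $N$. We prove that the many-body theory does contain a time crystal when the interaction is repulsive and $N\to\infty$ at fixed atomic couplings and momentum cutoffs. The ground-state correlation of a bounded macroscopic observable then oscillates with an amplitude and a period that are independent of $N$. In every state with the ground-state energy per atom, the one-body density matrix rotates rigidly at the scaled velocity $u=g/2a$, where $g$ and $a$ are the interaction and gauge couplings. Localized, non-spreading profiles cost only a finite total energy. The macroscopic order resides in the phase of the gas rather than in its density.
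\end{abstract}

\maketitle

\"Ohberg and Wright (OW) proposed that a density-dependent gauge potential could produce the rotating ground state sought by Wilczek \cite{Wil,OW19}. After SKS corrected their lab-frame energy \cite{SKS1}, OW maintained the claim with a mean-field example in which the soliton velocity is quantized \cite{OW20}. SKS then exhibited a stationary soliton of lower energy \cite{SKS2}, and attention moved to finite $N$ \cite{OWc}. In Wilczek's model a soliton created by a measurement was found to spread before completing one turn \cite{SKS3}, whereas simulations with $N=2,3$ show several turns after a weak measurement \cite{OW24}. Most recently, Massaro and del Campo obtained drifting Talbot revivals in a ground-state correlation, with a drift velocity $O(1/N)$ and a revival time proportional to $N$ \cite{MdC}. None of these results gives motion that survives as $N\to\infty$, which is what Watanabe and Oshikawa require of a time crystal \cite{WO}. Here we show that the OW theory has a regime in which it does survive, and we solve for the motion without a mean-field approximation.

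{\it The interacting gauge theory.} We use the scaled variables of Refs.~\cite{OW19,SKS2}, with time $\tau$ and laser winding number $q$. Up to a constant, the mean-field energy per atom is
\begin{equation}
{\cal E}_{LAB}=\int_0^{2\pi}d\theta\left[\left|\left(-i\partial_\theta-\frac q2-a|\psi|^2\right)\psi\right|^2+\frac g2|\psi|^4\right].\nonumber
\end{equation}
This is the Hartree functional of the $N$-boson Hamiltonian
\begin{equation}\label{H0}
\sum_j\Big(p_j-\frac q2-\sum_{l\ne j}w(\theta_j-\theta_l)\Big)^2+\sum_{j<l}v(\theta_j-\theta_l),\qquad p_j=-i\partial_j,
\end{equation}
with $w=(a/N)\delta$ and $v=(g/N)\delta$. We regularize the delta functions by momentum cutoffs,
\begin{equation}
w(\theta)=\sum_{|k|\le K}w_ke^{ik\theta},\qquad v(\theta)=\sum_{|m|\le M}v_me^{im\theta},\qquad M\ge2K\ge2,\nonumber
\end{equation}
and allow any coefficients $w_k=w_{-k}>0$ and $v_m=v_{-m}>0$ that do not depend on $N$. The opposite sign of $w$ follows by reflection. The {\it contact case} is $w_k=a/2\pi N$ and $v_m=g/2\pi N$. These values are independent of $N$ when the atomic and laser parameters are fixed, since the scaled $a$ and $g$ are then both proportional to $N$ \cite{OW19}.

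Let $\rho_m=\sum_je^{-im\theta_j}$, and let a prime restrict a sum to $0<|k|\le K$. Dropping an additive constant, Eq.~(\ref{H0}) becomes
\begin{equation}\label{H}
H=\sum_j\pi_j^2+V,\qquad \pi_j=p_j-\alpha-\sump_kw_k\rho_ke^{ik\theta_j},\qquad V=\sum_{m=1}^Mv_m|\rho_m|^2,
\end{equation}
with $\alpha=q/2+Nw_0-w(0)$. We remove the integer nearest to $\alpha$ by factoring a common winding out of the wave function. We assume that $|\alpha|\le\alpha_*<1/2$ along the values of $N$ considered, which excludes only fluxes approaching a half-integer.

Let $\Psi_0$ be any normalized bosonic ground state and $E_N$ its energy. For a one-body operator $A$ with square-integrable kernel $A(x,y)$, put $\Phi_A=N^{-1}\sum_jA_j$. Write $\gamma_\tau$ for the one-body density matrix of a state at time $\tau$, normalized to unit trace. Finally define
\begin{equation}
u_k=\frac{v_k}{2w_k},\qquad \Gamma(\theta)=\exp\Big[-\sum_{k=1}^K\frac{w_k}{k}(1-\cos k\theta)\Big].\nonumber
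\end{equation}
In the contact case every $u_k$ equals $g/2a$.

\medskip\noindent{\bf Theorem.} As $N\to\infty$ the following hold.

(i) $E_N=N\big(\alpha^2+2\sum_{k=1}^Kkw_k\big)+o(N)$.

(ii) The correlation $C_N(\tau)=\la\Psi_0,e^{iH\tau}\Phi_Ae^{-iH\tau}\Phi_{A'}\Psi_0\ra$ satisfies $\int\eta C_N\,d\tau\to\int\eta C\,d\tau$ for every integrable $\eta(\tau)$, where
\begin{align}
C(\tau)&=\int\frac{dx\,dy\,dx'dy'}{(2\pi)^2}\,A(x,y)A'(x',y')\,\Gamma(x-y)\Gamma(x'-y')\,e^{-Q},\label{C}\\
Q&=\sum_{k=1}^K\frac{w_k}{2k}\,(e^{ikx}-e^{iky})(e^{-ikx'}-e^{-iky'})\,e^{-iku_k\tau}.\nonumber
\end{align}

(iii) Suppose that $u_1=\dots=u_K=u$. For any normalized states of energy $E_N+o(N)$,
\begin{equation}
\gamma_\tau(x,y)-\gamma_0(x-u\tau,y-u\tau)\to0\quad\mbox{in }L^2,\nonumber
\end{equation}
uniformly on bounded time intervals.

(iv) For each real profile $n(\theta)=\sum'_kn_ke^{ik\theta}/2\pi$ there are states of total energy $E_N+\sum_{k=1}^Kv_k|n_k|^2+o(1)$ that evolve as follows. At time $\tau$ the variables $\rho_1,\dots,\rho_K$ converge in distribution to independent complex Gaussians with means $n_ke^{-iku_k\tau}$ and variances $k/2w_k$. Moreover, in $L^2$,
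\begin{equation}\label{gam}
\gamma_\tau(x,y)\to\frac{\Gamma(x-y)}{2\pi}\,e^{i\Theta(x,\tau)-i\Theta(y,\tau)},\qquad \Theta(x,\tau)=\sump_k\frac{w_kn_k}{ik}\,e^{ik(x-u_k\tau)}.
\end{equation}

\medskip
The mechanism is that the gauge potential has a curvature in configuration space,
\begin{equation}
[\pi_j,\pi_l]=iB_{jl},\qquad B_{jl}=2w'(\theta_j-\theta_l).\nonumber
\end{equation}
This is a uniform magnetic field in the complex plane of each $\rho_k$. These coordinates have a mass of order $1/N$, so they are forced into their lowest Landau level, where the harmonic potential $V$ makes them drift at a rate independent of the mass. The phase of every atom follows the drift. We now turn this picture into a proof.

{\it A bound on the energy.} Take the trial function $\Psi=\exp(-\sum_{m=1}^Mc_m|\rho_m|^2)$, with $c_k=w_k/k$ for $k\le K$ and $c_m=\epsilon$ otherwise. Then
\begin{equation}
\pi_j\Psi=-\Big(\alpha+2\sum_{k=1}^Kw_k\rho_ke^{ik\theta_j}+\epsilon\sum_{K<|m|\le M}m\rho_me^{im\theta_j}\Big)\Psi .\nonumber
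\end{equation}
For uniformly distributed angles, $\rho=(\rho_1,\dots,\rho_M)$ is a sum of $N$ independent, identically distributed, centered vectors with nonsingular covariance. Their characteristic function decays as a power, by van der Corput's lemma. Under these conditions the density of $\rho/\sqrt N$ converges uniformly to a Gaussian \cite{BR}. Hence, in the normalized trial state, all moments of $\rho$ tend to those of independent complex Gaussians with $\la|\rho_m|^2\ra=1/2c_m$.

It follows that $\la V\ra=O(1)$ and that the third term above has norm $O(\sqrt\epsilon)$. When the first two terms are squared and summed over $j$, the diagonal products acquire a factor $N$, and the others only a factor $\rho_m$ with $0<|m|\le K$. Letting $N\to\infty$ and then $\epsilon\to0$ gives
\begin{equation}\label{up}
E_N\le N\Big(\alpha^2+2\sum_{k=1}^Kkw_k\Big)+o(N).
\end{equation}

{\it Cyclotron and guiding-center variables.} From here on $\Psi$ and $\Lambda$ are sequences of smooth wave functions indexed by $N$, and $\Psi\approx\Lambda$ means $\|\Psi-\Lambda\|\to0$. Smooth functions suffice because they are dense in the energy norm. Angles, times and Fourier coefficients may depend on $N$ within bounded sets, so the estimates written with $\approx$ are uniform in these parameters.

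Put $\mu_m=\rho_m/N$, and write $\mu=0$ for the point where all $\mu_m$ with $m\ne0$ vanish. A {\it macroscopic function} is a fixed smooth function $F$ of finitely many $\mu_m$, so that $\partial_jF=O(1/N)$. Define
\begin{equation}
\Delta[\Psi]=\la\Psi,(H-E_N)\Psi\ra,\qquad e_\Psi=|\Psi|^2+\frac1N\sum_j|\pi_j\Psi|^2 .\nonumber
\end{equation}
We call $\Psi$ {\it low} if it is symmetric, has bounded norm, and $\Delta[\Psi]=o(N)$. We call it {\it tame} if $\int e_\Psi$ is bounded and $\int|\mu_m|^2e_\Psi\to0$ for $0<m\le2K$.

Low sequences form a linear space that is invariant under time evolution. It is also invariant under multiplication by macroscopic functions. It suffices to check this for real $F$ with $|F|\le1/2$, and with $\tilde F=(1-F^2)^{1/2}$ we have
\begin{equation}
\Delta[F\Psi]+\Delta[\tilde F\Psi]=\Delta[\Psi]+\int(|\nabla F|^2+|\nabla\tilde F|^2)|\Psi|^2=\Delta[\Psi]+O(1/N).\nonumber
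\end{equation}
By Eq.~(\ref{up}) and $V\ge0$, a low sequence obeys $\int e_\Psi\le{\rm const}\,\|\Psi\|^2+o(1)$. Applying this to $\mu_m\Psi$ shows that, for low $\Psi$,
\begin{equation}\label{conc}
\mu_m\Psi\approx0\quad\Longrightarrow\quad\int|\mu_m|^2e_\Psi\to0 .
\end{equation}
Since $\la V\ra=O(N)$, the premise holds for $0<m\le M$. Thus low sequences are tame.

We shall use Hermitian generators of the form
\begin{equation}\label{G}
G=\frac12\sum_j\{Y_j,\pi_j\}+\sum_j\sigma(\theta_j),\qquad Y_j=\frac1N\sum_{0<|n|\le M}\xi_ne^{in\theta_j},
\end{equation}
where $\sigma$ is a real trigonometric polynomial and $\xi_n=\xi_{-n}^*$ are macroscopic functions. The unitary $e^{isG}$ transports a wave function along the flow of $Y$, with a phase and a Jacobian factor. For bounded $s$ each atom moves by $O(1/N)$. Direct calculation gives
\begin{equation}\label{piG}
i[\pi_j,G]=\sum_l(\partial_jY_l)\pi_l-\frac i2\partial_j\,{\rm div}\,Y+\Big(\sigma'(\theta_j)-\sum_lB_{jl}Y_l\Big).
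\end{equation}
The matrix $\partial_jY_l$ has norm $O(1/N)$, and the other terms are bounded. Gronwall's inequality in $s$ therefore gives the pointwise bound $N^{-1}\sum_j|e^{-isG}\pi_je^{isG}\Psi|^2\le{\rm const}\;e_\Psi$. As the flow changes $\mu_m$ by $O(1/N)$, the operator $e^{isG}$ preserves tameness.

The cyclotron variables $b_k$, the guiding centers $X_k$, and their average are
\begin{equation}
b_k=\frac1N\sum_je^{-ik\theta_j}\Big(\pi_j-\frac k2\Big),\qquad X_k=b_k+2w_k\rho_k,\qquad I_k=\frac{X_k+b_k}{2}.\nonumber
\end{equation}
Note that $b_k^\dagger=b_{-k}$ and $|b_k\Psi|^2\le{\rm const}\;e_\Psi$. The exact commutators are
\begin{equation}
[b_k,\rho_l]=-l\mu_{k+l},\qquad [b_k,b_l]=\frac{k-l}{N}\,b_{k+l}-2\sump_nnw_n\mu_{k-n}\mu_{l+n}.\nonumber
\end{equation}
Since $\mu_0=1$, on tame sequences and for $0<|k|,|l|\le K$ they reduce to
\begin{equation}\label{ccr}
[X_k,X_{-l}]\approx[b_{-l},b_k]\approx2kw_k\delta_{kl},\qquad [X_k,b_l]\approx[I_k,I_l]\approx0 .
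\end{equation}
Let $G_1,G_2$ be Hermitian linear combinations of these operators, with $[G_1,G_2]\approx ic$. Then on tame sequences
\begin{equation}\label{weyl}
e^{-iG_1}G_2e^{iG_1}\approx G_2+c,\qquad e^{iG_1}e^{iG_2}\approx e^{-ic/2}e^{i(G_1+G_2)} .
\end{equation}
For the first relation, differentiate $e^{-isG_1}G_2e^{isG_1}\Psi$ in $s$ and use that $e^{isG_1}\Psi$ is tame. For the second, differentiate $e^{-is(G_1+G_2)}e^{isG_1}e^{isG_2}\Psi$ and use the first.

For a real function $f=\sum'_kf_ke^{ik\theta}$, and a second such function $h$, we write
\begin{equation}
X[f]=\sump_kf_kX_{-k},\quad b[f]=\sump_kf_kb_{-k},\quad W(f)=e^{iX[f]},\quad (f,h)=\sum_{k=1}^K2kw_kf_k^*h_k .\nonumber
\end{equation}
The $W(f)$ are the analogs of magnetic translations \cite{Zak}, and obey $W(f)W(h)\approx e^{-i\,{\rm Im}(f,h)}W(f+h)$.

{\it The lowest Landau level.} Let $\Psi$ be low, and consider the remainder
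\begin{equation}
R=\pi_1\Psi-\sump_ke^{ik\theta_1}b_k\Psi=\Big(p_1-\alpha-\sump_ke^{ik\theta_1}I_k\Big)\Psi .\nonumber
\end{equation}
By Bose symmetry,
\begin{equation}
\la e^{ik\theta_1}b_k\Psi,\pi_1\Psi\ra=\la b_k\Psi,(b_k+\tfrac k2\mu_k)\Psi\ra,\qquad
\la e^{ik\theta_1}b_k\Psi,e^{il\theta_1}b_l\Psi\ra=\la b_k\Psi,\mu_{k-l}b_l\Psi\ra .\nonumber
\end{equation}
Tameness then gives $\|\pi_1\Psi\|^2=\|R\|^2+\sum'_k\|b_k\Psi\|^2+o(1)$.

To evaluate $\|R\|$, introduce the phase operator $\varphi(x)=\sum'_kI_ke^{ikx}/ik$. A check mark will denote the same operator for the system of atoms $2,\dots,N$. We have
\begin{equation}
I_k=\frac1N\sum_je^{-ik\theta_j}\Big(p_j-\alpha-\frac k2\Big)-\frac1N\sump_{n\ne k}w_n\rho_n\rho_{k-n}.\nonumber
\end{equation}
With $d=\max_{0<m\le2K}|\mu_m|$ and $|p_j\Psi|\le|\pi_j\Psi|+{\rm const}\,(1+Nd)|\Psi|$, this gives $|(I_k-\check I_k)\Psi|\le{\rm const}\,(d+N^{-1/2})e_\Psi^{1/2}$. So $I_k\approx\check I_k$ on tame sequences.

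A tame sequence is also tame for atoms $2,\dots,N$ with $\theta_1$ as a spectator, because removing atom 1 changes $\pi_l$ by $O(1)$ and $\mu_m$ by $O(1/N)$. The bounds behind Eq.~(\ref{weyl}) hold at each $\theta_1$ with uniform constants, so they may be used with coefficients that depend on $\theta_1$ and then integrated over it. For the unitary $S=e^{i\check\varphi(\theta_1)}$ we obtain
\begin{equation}
S(p_1-\alpha)S^\dagger\Psi=\Big(p_1-\alpha-\int_0^1ds\,e^{is\check\varphi(\theta_1)}\check\varphi'(\theta_1)e^{-is\check\varphi(\theta_1)}\Big)\Psi\approx R .\nonumber
\end{equation}
Combining these facts with Eq.~(\ref{ccr}),
\begin{equation}\label{dec}
\|\pi_1\Psi\|^2=\|(p_1-\alpha)S^\dagger\Psi\|^2+2\sum_{k=1}^K\big(kw_k\|\Psi\|^2+\|b_{-k}\Psi\|^2\big)+o(1).
\end{equation}
The left side is at most $E_N\|\Psi\|^2/N+o(1)$. On the right, $p_1$ has integer spectrum, so $(p_1-\alpha)^2\ge\alpha^2+(1-2\alpha_*)p_1^2$. Taking $\Psi=\Psi_0$ and comparing with Eq.~(\ref{up}) proves (i). For a general low $\Psi$ no room is then left in Eq.~(\ref{dec}), and therefore
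\begin{equation}\label{LLL}
b_{-k}\Psi\approx0\quad(1\le k\le K),\qquad p_1S^\dagger\Psi\approx0,\qquad \pi_j\Psi\approx\sum_{k=0}^Ke^{ik\theta_j}\Psi^{(k)},
\end{equation}
where $\Psi^{(0)}=-\alpha\Psi$ and $\Psi^{(k)}=b_k\Psi$ for $k\ge1$. For low $\Lambda$ and $\Psi$, Eqs.~(\ref{ccr}) and (\ref{LLL}) imply
\begin{equation}\label{orth}
\la\Lambda,b_k\Psi\ra\to0\quad(0<|k|\le K),\qquad \la\Lambda^{(k)},\Psi^{(l)}\ra\to0\quad(k\ne l).
\end{equation}

We can now control the density harmonics that $V$ does not see. By symmetry $\|\mu_m\Psi\|^2=\la\Psi,e^{im(\theta_1-\theta_2)}\Psi\ra+O(1/N)$. Here $\Psi$ may be replaced by $S^\dagger\Psi$, since $S$ leaves $\theta_1$ fixed and moves $\theta_2$ by $O(1/N)$. By Eq.~(\ref{LLL}), $S^\dagger\Psi$ is asymptotically independent of $\theta_1$, so the result tends to zero. Equation (\ref{conc}) gives
\begin{equation}\label{unif}
\int|\mu_m|^2e_\Psi\to0\qquad\mbox{for every $m\ne0$ and every low $\Psi$.}
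\end{equation}

{\it Rotation of the guiding centers.} The kinetic energy is of order $N$, whereas the frequencies we seek are of order one. We therefore correct $X[f]$ so that the Lorentz force cancels exactly. When the $\mu_m$ with $0<|m|\le2M$ lie in a small neighborhood $U$ of zero, the equations
\begin{equation}\label{lift}
\sum_{0<|n|\le M}\mu_{m-n}\xi_n=f_m,\qquad 0<|m|\le M,
\end{equation}
have a unique smooth solution. Extend it to macroscopic functions $\xi_n=\xi_{-n}^*$ that are linear in $f$. Let $Z[f]$ be the generator (\ref{G}) with these $\xi_n$ and with $\sigma=2\sum'_kw_kf_ke^{ik\theta}$, and let $D[f]$ be its part $\frac12\sum_j\{Y_j,\pi_j\}$. Since $\xi_n=f_n$ at $\mu=0$, Eq.~(\ref{unif}) shows that $D[f]\approx b[f]$ and $Z[f]\approx X[f]$ on low sequences.

Equation (\ref{lift}) says that $\sum_lY_le^{-im\theta_l}=f_m$. Consequently, on $U$, the last bracket in Eq.~(\ref{piG}) vanishes and $i[\rho_m,Z[f]]=imf_m$ for $0<|m|\le M$. Thus $i[V,Z[f]]=\sum'_kikv_kf_k\rho_{-k}$, and on $U$
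\begin{equation}\label{HZ}
i[H,Z[f]]=Z[Lf]-D[Lf]+T[f],\qquad (Lf)_k=iku_kf_k,
\end{equation}
where $T[f]=\sum_j\{\pi_j,\sum_l(\partial_jY_l)\pi_l-\frac i2\partial_j\,{\rm div}\,Y\}$.

The stress term $T$ obeys $|\la\Lambda,T\Psi\ra|^2\le{\rm const}\int e_\Lambda\int e_\Psi$, because $\partial_j\,{\rm div}\,Y=O(1/N)$. We claim that
\begin{equation}\label{T}
\la\Lambda,T[f]\Psi\ra\to0\qquad\mbox{for low }\Lambda,\Psi .
\end{equation}
By Eq.~(\ref{unif}), the macroscopic coefficients in $T$ may be evaluated at $\mu=0$. There $\partial\xi_n/\partial\mu_m=-f_{n-m}$, so the replacements are
\begin{equation}
\partial_jY_l\to\frac{\delta_{jl}}Nf'(\theta_j)+\frac1{N^2}\sum_{0<|n|\le M}\sum_mimf_{n-m}e^{-im\theta_j+in\theta_l},\qquad \partial_j\,{\rm div}\,Y\to\frac{f''(\theta_j)}N+O(N^{-2}).\nonumber
\end{equation}
Since $f_0=0$, what remains is a finite combination of the following terms and their Hermitian conjugates:
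\begin{gather}
\frac1N\sum_j\la\pi_j\Lambda,e^{in\theta_j}\pi_j\Psi\ra\quad\mbox{and}\quad\frac1N\sum_j\la\pi_j\Lambda,e^{in\theta_j}\Psi\ra\qquad(n\ne0),\nonumber\\
\frac1{N^2}\sum_{j,l}\la e^{im\theta_j}\pi_j\Lambda,e^{in\theta_l}\pi_l\Psi\ra\qquad(m\ne n).\nonumber
\end{gather}
Insert Eq.~(\ref{LLL}) and use Eq.~(\ref{unif}). Up to $o(1)$ the three terms become $\sum_l\la\Lambda^{(l+n)},\Psi^{(l)}\ra$, $\la\Lambda^{(n)},\Psi\ra$ and $\la\Lambda^{(-m)},\Psi^{(-n)}\ra$, where vectors with an index outside $0,\dots,K$ are zero. All three vanish by Eq.~(\ref{orth}), which proves Eq.~(\ref{T}).

Choose a real macroscopic function $\zeta$ with compact support in $U$ and equal to one near $\mu=0$. For low $\Psi$ we have $\zeta\Psi\approx\Psi$. We also have $[H,\zeta]\Psi\approx0$, because this function vanishes near $\mu=0$ and its squared modulus is at most ${\rm const}\;e_\Psi$.

For bounded $s$ and large $N$, the state $e^{isZ[f]}\zeta\Psi$ is tame and supported in $U$. Its kinetic energy differs from that of $\zeta\Psi$ by $O(1)$, by the bound on $T$. Each $\rho_m$ in $V$ is shifted by the constant $ismf_m$, so its potential energy differs by $O(\sqrt N)$. The state is therefore low. Duhamel's formula and $Z\approx X$ now give
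\begin{equation}\label{WZ}
W(f)\Psi\approx e^{iZ[f]}\zeta\Psi ,
\end{equation}
so $W(f)$ preserves low sequences up to errors of vanishing norm.

Let $\Psi_\tau=e^{-iH\tau}\Psi$ and $\Lambda_\tau=e^{-iH\tau}\Lambda$ be low, and let $f_\tau=e^{-\tau L}f$, which has coefficients $f_ke^{-iku_k\tau}$. In the following derivative the term $Z[Lf_\tau]$ of Eq.~(\ref{HZ}) cancels against the time dependence of $Z=Z[f_\tau]$:
\begin{equation}
\frac d{d\tau}\la\zeta\Lambda_\tau,e^{iZ}\zeta\Psi_\tau\ra=i\int_0^1ds\,\big\la e^{-i(1-s)Z}\zeta\Lambda_\tau,\big(T[f_\tau]-D[Lf_\tau]\big)e^{isZ}\zeta\Psi_\tau\big\ra+o(1).\nonumber
\end{equation}
The right side tends to zero by Eqs.~(\ref{orth}) and (\ref{T}). Hence $W(f_\tau)\Psi_\tau-e^{-iH\tau}W(f)\Psi$ is asymptotically orthogonal to every low sequence. By Eq.~(\ref{WZ}) it is itself within $o(1)$ of a low sequence, so its norm vanishes:
\begin{equation}\label{rot}
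e^{-iH\tau}W(f)\Psi\approx W(f_\tau)e^{-iH\tau}\Psi\qquad\mbox{for low }\Psi .
\end{equation}

{\it The ground state.} Put $\Psi^h=e^{iZ[h]}\zeta\Psi_0$ for a fixed $h$. We have $\Delta[\zeta\Psi_0]=\int|\nabla\zeta|^2|\Psi_0|^2\to0$. Equation (\ref{T}) and the shift of the $\rho_m$ then give, for every fixed real $s$,
\begin{equation}
0\le\Delta[\Psi^{sh}]=s\ell_N+s^2\sum_{k=1}^Kv_kk^2|h_k|^2+o(1),\nonumber
\end{equation}
with $\ell_N$ independent of $s$. Small $s$ of either sign forces $\ell_N\to0$, and so
\begin{equation}\label{cost}
\Delta[\Psi^h]\to\sum_{k=1}^Kv_kk^2|h_k|^2 .
\end{equation}

Next we show that $\Psi_0$ is the vacuum of the guiding centers, by adapting the positive-energy argument for free Bose fields \cite{Wein}. Let $J_N(f)=e^{(f,f)/2}\la\Psi_0,W(f)\Psi_0\ra$, and let $\nu_N$ be the spectral measure of $H-E_N$ in $\Psi^h$. Equations (\ref{weyl}), (\ref{WZ}) and (\ref{rot}) give
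\begin{equation}
J_N(h_\tau-h)=e^{(h,h)-(h,h_\tau)}\int_{[0,\infty)}e^{-i\omega\tau}d\nu_N(\omega)+o(1).\nonumber
\end{equation}
The measures $\nu_N$ are tight by Eq.~(\ref{cost}). Because $u_k>0$, the prefactor expands into an absolutely convergent series with nonnegative frequencies. Every subsequence thus has a further subsequence along which $J_N(h_\tau-h)$ converges to the Fourier transform of a finite complex measure on $[0,\infty)$.

Replacing $h$ by $-h$ shows that the complex conjugate of this limit has the same property. The measure is therefore concentrated at $\omega=0$, and the limit equals its value at $\tau=0$, which is one. For small $\tau>0$ every $f$ has the form $h_\tau-h$, so
\begin{equation}\label{vac}
\la\Psi_0,W(f)\Psi_0\ra\to e^{-(f,f)/2}.
\end{equation}

{\it The quantum time crystal.} It remains to show that the guiding centers control macroscopic observables. By Eq.~(\ref{LLL}), a low sequence has the form
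\begin{equation}
\Psi\approx\frac{e^{i\check\varphi(\theta_1)}}{\sqrt{2\pi}}\,\Xi_\Psi(\theta_2,\dots,\theta_N),\qquad \Xi_\Psi=\int\frac{d\theta_1}{\sqrt{2\pi}}\,S^\dagger\Psi ,\nonumber
\end{equation}
and $\Xi_\Psi$ is tame by the Cauchy--Schwarz inequality. Since $\la\Lambda,\Phi_A\Psi\ra=\la\Lambda,A_1\Psi\ra$, Eq.~(\ref{weyl}) gives
\begin{equation}
\la\Lambda,\Phi_A\Psi\ra=\int\frac{dx\,dy}{2\pi}A(x,y)\la\Xi_\Lambda,e^{i[\check\varphi(y)-\check\varphi(x)]}\Xi_\Psi\ra+o(1).\nonumber
\end{equation}
The exponential commutes asymptotically with $e^{i\check\varphi(\theta_1)}$, and Duhamel's formula lets us replace $\check\varphi$ by $\varphi$. Up to $o(1)$ the matrix element therefore equals $\la\Lambda,e^{i[\varphi(y)-\varphi(x)]}\Psi\ra$. Furthermore
\begin{equation}
\varphi(y)-\varphi(x)=b[f^{xy}]+X[f^{xy}],\qquad f^{xy}_k=\frac{e^{-ikx}-e^{-iky}}{2ik},\qquad e^{-(f^{xy},f^{xy})}=\Gamma(x-y),\nonumber
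\end{equation}
and the exponential of this sum factorizes by Eq.~(\ref{weyl}).

To remove the cyclotron factor, write $b[f]=\beta+\beta^\dagger$ with $\beta=\sum_{k=1}^Kf_kb_{-k}$. Then $\beta\approx0$ on low sequences and $[\beta,\beta^\dagger]\approx(f,f)$. By Eq.~(\ref{weyl}), the function $z(s)=\la\Lambda,e^{isb[f]}\Psi\ra$ obeys $z'=-s(f,f)z+o(1)$, whence
\begin{equation}\label{DW}
\la\Lambda,e^{ib[f]}\Psi\ra=e^{-(f,f)/2}\la\Lambda,\Psi\ra+o(1).
\end{equation}
By Eq.~(\ref{WZ}) this also holds with $W(f)\Psi$ in place of $\Psi$. We arrive at
\begin{equation}\label{obs}
\la\Lambda,\Phi_A\Psi\ra=\int\frac{dx\,dy}{2\pi}A(x,y)\,\Gamma(x-y)^{1/2}\la\Lambda,W(f^{xy})\Psi\ra+o(1)
\end{equation}
for all low $\Lambda$ and $\Psi$, uniformly over kernels $A$ of bounded $L^2$ norm.

To prove (ii), first suppose that $\hat\eta(\omega)=\int\eta e^{-i\omega\tau}d\tau$ has compact support. Then $\hat\eta(H-E_N)$ maps bounded symmetric sequences to low ones. We may thus apply Eq.~(\ref{obs}) to each observable in $\int\eta C_N\,d\tau=\la\Psi_0,\Phi_A\hat\eta(H-E_N)\Phi_{A'}\Psi_0\ra$. Equations (\ref{weyl}), (\ref{rot}) and (\ref{vac}) give
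\begin{equation}
\la\Psi_0,W(f)e^{-i(H-E_N)\tau}W(h)\Psi_0\ra\to e^{-(f,f)/2-(h,h)/2-(f,h_\tau)} .\nonumber
\end{equation}
For $f=f^{xy}$ and $h=f^{x'y'}$ we have $(f,h_\tau)=Q$, and dominated convergence yields Eq.~(\ref{C}). Such $\eta$ are dense in $L^1$ and $|C_N|\le\|A\|\|A'\|$, so (ii) follows.

For (iii), Eq.~(\ref{obs}) states that $2\pi\gamma_\tau(y,x)$ approaches $\Gamma(x-y)^{1/2}\la\Psi_\tau,W(f^{xy})\Psi_\tau\ra$ in $L^2$. When all $u_k=u$ we have $f^{xy}=(f^{x-u\tau,y-u\tau})_\tau$, and Eq.~(\ref{rot}) gives the claim.

For (iv), take the normalized state $\Psi^h$ with $h_k=n_k/ik$. Its energy is given by Eq.~(\ref{cost}). At time $\tau$ it approaches $W(h_\tau)\Psi_0$ up to a phase, so that
\begin{equation}
\la W(f)\ra\to e^{-(f,f)/2-2i\,{\rm Im}(f,h_\tau)} .\nonumber
\end{equation}
Since $2\,{\rm Im}(f^{xy},h_\tau)=\Theta(x,\tau)-\Theta(y,\tau)$, Eq.~(\ref{obs}) gives Eq.~(\ref{gam}). Finally $2\sum'_kw_kf_k\rho_{-k}=X[f]-b[f]$, and by Eq.~(\ref{DW}) $\la e^{i(X[f]-b[f])}\ra\to e^{-(f,f)-2i\,{\rm Im}(f,h_\tau)}$. This is the characteristic function of the stated Gaussians, and the proof is complete.

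{\it An example.} Consider the orbital $(1+e^{i(x-\theta)})/\sqrt{4\pi}$, whose density is peaked at $x=\theta$. The fraction of atoms in this orbital, minus the fraction in the one peaked at $\theta+\pi$, is $\Phi_{A_\theta}$ with
\begin{equation}
A_\theta(x,y)=\frac{e^{i(x-\theta)}+e^{-i(y-\theta)}}{2\pi}.\nonumber
\end{equation}
Take $A=A_\theta$ and $A'=A_0$. These operators transfer one unit of angular momentum, so in the expansion of $e^{-Q}$ only the first-order term with $k=1$ survives. In terms of the Fourier coefficients $\Gamma_n$ of $\Gamma$,
\begin{equation}\label{ex}
C(\tau)=\frac{w_1}2\,(\Gamma_0-\Gamma_1)^2\,e^{i(\theta-u_1\tau)} .
\end{equation}
The amplitude is nonzero, because $\Gamma(\theta)>0$ implies $\Gamma_0>\Gamma_1$. For every admissible choice of couplings the ground state thus has a macroscopic correlation that rotates without decay. In the contact case its period is $4\pi a/g$, whatever the cutoffs and the flux $\alpha$.

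For a localized state in the contact case, take $n_k=n_*[1-|k|/(K+1)]$ in (iv). This is a Fej\'er peak of $n_*$ atoms and width of order $1/K$, drawn from the uniform background. It circles the ring at velocity $g/2a$ and keeps its shape. The density noise in these modes is independent of $\tau$ and $n_*$ and does not grow with $N$, so for large $n_*$ the peak is visible in a single realization.

The symmetry breaking is also spontaneous in the usual sense of low-lying states \cite{KT}. Add to $H$ the static pinning term $-\epsilon\Phi_{A_0}$, whose strength per atom is $\epsilon/N$. A state from (iv) with $\Theta(x,0)=s\sin x$ costs an energy $O(s^2)$ and has $\la\Phi_{A_0}\ra\to s(\Gamma_0-\Gamma_1)+O(s^2)$. By the variational principle, for each $\epsilon>0$ the pinned ground state has $\liminf\la\Phi_{A_0}\ra>0$, while its excess energy is at most $2\epsilon$. Once the pinning is removed, (iii) shows that this macroscopic imbalance oscillates sinusoidally at angular frequency $g/2a$.

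{\it Discussion.} The velocity $g/2a$ is the one at which the effective coupling $\tilde g=g-2au$ of OW vanishes. It is also the strong-coupling limit of the slower of the two unequal sound velocities known from linearized mean-field theory \cite{EVO}. What is new is that this mode carries macroscopic order in the exact ground state, and governs the one-body motion of all states with the same energy per atom. The gauge potential is essential, since the amplitude in Eq.~(\ref{ex}) vanishes with $w_1=a/2\pi N$. This is consistent with the negative result of SKS, who hold $a$ and $g$ fixed as $N\to\infty$.

The no-go theorems are not contradicted. Bruno treats static vector potentials \cite{Bru}, and Watanabe and Oshikawa treat growing volumes with bounded local interactions \cite{WO}. Here the ring is fixed, as in Wilczek's proposal, and the density grows. Earlier ground-state examples of macroscopic temporal order were spin models built for the purpose, with $O(N)$-body \cite{KK} or collective \cite{Oku} couplings. Equation (\ref{H}) has only two- and three-body terms with $N$-independent kernels, and its ground-state energy is extensive.

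The scope of the result should be kept in mind. It does not restore the rotating bright soliton that OW claimed for attractive $g$. By Eq.~(\ref{unif}) the density is macroscopically uniform: the peak in (iv) holds finitely many atoms, and it is the accompanying phase $\Theta$ that is shared by all $N$ of them. The limit $N\to\infty$ is taken at fixed cutoffs and before the long-time limit, and we have not estimated its rate. In (ii) it is also taken at a fixed, arbitrarily fine time resolution, which averages out the fast cyclotron motion, whereas (iii) and (iv) need no averaging. Lastly, we take Eq.~(\ref{H0}) as the definition of the theory. For $N\ge3$ it differs from the few-boson model of Ref.~\cite{OW24}, in which all atoms share one vector potential. The dressed-state derivation of the gauge potential requires $|a/q|\ll1$ \cite{OW19}, which would limit $N$ in that implementation.

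{\it Conclusions.} Bosons on a ring with a density-dependent gauge potential can form a ground-state time crystal that persists as $N\to\infty$. It occurs for every strength of the repulsion and of the gauge coupling, and it needs no quantization of the velocity, which is instead fixed by their ratio at $u=g/2a$.

\end{document}
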